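\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage[textwidth=14.5cm,textheight=24cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclarePairedDelimiter\avg{\langle}{\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dif}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{A short proof of the polynomial Carleson theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zorin-Kranich's theorem that maximal polynomial modulations of $L^{2}$ bounded singular integrals on $\R^{n}$ are bounded on $L^{p}$ for $1<p<\infty$.
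The kernel is only assumed to be H\"older continuous and need not be translation invariant.
The proof consists of a greedy algorithm in $L^{2}$, one Calder\'on--Zygmund decomposition for each phase selected by that algorithm, and a pointwise estimate.
\end{abstract}
\maketitle

\section{Introduction}

The theorem of Carleson and Hunt \cite{Car66,Hun68} on almost everywhere convergence of Fourier series rests on $L^{p}$ bounds for the Hilbert transform maximally modulated by linear phases.
Further proofs were found by Fefferman \cite{Fef73} and by Lacey and Thiele \cite{LT00}, and Sj\"olin \cite{Sjo71} treated singular integrals in several variables.
Stein asked whether linear phases can be replaced by polynomials of bounded degree.
This was confirmed by Stein and Wainger \cite{SW01} for polynomials without linear terms, by Lie \cite{Lie09,Lie20} for the Hilbert transform, and by Zorin-Kranich \cite{ZK21} for general Calder\'on--Zygmund kernels in all dimensions (see also \cite{Lie17}).
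The purpose of this article is to give a simple proof of the last result.

To state it, fix integers $n,d\geq1$ and a number $\tau>0$.
Let $K(x,y)$ be a complex-valued function, defined for distinct $x,y\in\R^{n}$, with
\begin{equation}
\label{eq:size}
\abs{K(x,y)}\lesssim\abs{x-y}^{-n}
\end{equation}
and, whenever $\abs{y-y'}<\frac12\abs{x-y}$,
\begin{equation}
\label{eq:reg}
\abs{K(x,y)-K(x,y')}+\abs{K(y,x)-K(y',x)}
\lesssim\frac{\abs{y-y'}^{\tau}}{\abs{x-y}^{n+\tau}}.
\end{equation}
We assume that the operators with kernels $K(x,y)\one_{r<\abs{x-y}<R}$, $0<r<R<\infty$, are uniformly bounded on $L^{2}(\R^{n})$.
Write $e(t)=e^{2\pi it}$, let $\calQ$ be the space of real polynomials on $\R^{n}$ of degree at most $d$, and put
\begin{equation}
\label{eq:T}
Tf(x):=\sup_{Q\in\calQ}\ \sup_{0<r\leq R<\infty}
\abs[\Big]{\int_{r\leq\abs{x-y}\leq R}K(x,y)e(Q(y))f(y)\dif y}
\end{equation}
for locally integrable $f$.
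The integral is continuous in $(Q,r,R)$, so $Tf$ is measurable.

\begin{theorem}[{\cite{ZK21}}]
\label{thm:main}
For every $1<p<\infty$, we have $\norm{Tf}_{p}\lesssim_{p}\norm{f}_{p}$.
\end{theorem}

Two approaches to results of this type are known.
\begin{enumerate}
\item The proof in \cite{ZK21} follows \cite{Fef73,Lie20}.
The linearized operator is cut into tiles, which are sorted by density and arranged in antichains, trees, and forests, and the pieces are reassembled by several almost orthogonality arguments.
This proof was refined and extended to doubling metric measure spaces in \cite{BDJST25}.
\item Fragkos and Krause \cite{FK26a} recently found an approach by stopping times and BMO estimates.
Their results are stated for convolution kernels, for which they also obtain variational and discrete versions of Theorem~\ref{thm:main}.
Their note \cite{FK26b} gives a short account of the case $n=d=1$, $K(x,y)=1/(x-y)$.
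\end{enumerate}
Our argument is of the second kind, but it does without the iterated stopping time that forms the analytic core of \cite{FK26a,FK26b}.

All exponents $p$ will be obtained from the following localized estimate, in which $M$ is the Hardy--Littlewood maximal operator.
The deduction is given in Appendix~\ref{sec:extrapolation}.

\begin{theorem}
\label{thm:loc}
Let $2<q<\infty$.
For every $f\in L^{2}(\R^{n})$ and $\lambda>0$,
\begin{equation}
\label{eq:loc}
\int_{\{Mf\leq\lambda\}}(Tf)^{q}\lesssim_{q}\lambda^{q-2}\norm{f}_{2}^{2}.
\end{equation}
\end{theorem}

The proof has three steps.
In Section~\ref{sec:selection}, we select pairs of a cube and a phase that account for all local correlations of $f$ with polynomial phases that exceed $\delta$.
The selected cubes have total measure $O(\delta^{-2}\norm{f}_{2}^{2})$.
In Section~\ref{sec:single}, we show that a function whose local coefficients are at most $\delta$ behaves, under the unmodulated singular integral, like a function bounded by $\delta$.
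In Section~\ref{sec:proof}, we fix a point and a phase, split the scales into one block for each $\delta=2^{-k}$, and replace the phase on each block by a selected one.
The blocks of level $\delta$ contribute $\delta^{1-2/q}\norm{f}_{2}^{2/q}$ to the $L^{q}$ norm, and this is summable.

Several of the ideas that we use are due to others.
\begin{enumerate}
\item The general plan is that of \cite{FK26a,FK26b}.
It includes the splitting of the scales into blocks indexed by $\delta$, the passage to a representative phase after discarding logarithmically many scales, and the replacement of a modulated function by its means on the maximal cubes that have a child with a large coefficient.
Sorting by the size of local Fourier coefficients goes back to \cite{Car66}.
Di Plinio \cite{DP26} also combines single tile sizes with pointwise estimates, for linear phases in UMD spaces.
\item The algorithm in Lemma~\ref{lem:selection} is a matching pursuit \cite{MZ93}, and its analysis is the energy decrement argument of the weak regularity lemma \cite{FrKa99}.
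Subtracting large Fourier terms on successively smaller dyadic intervals is again an idea from \cite{Car66}.
\item The error term in Lemma~\ref{lem:single} is a Marcinkiewicz function, which we bound by a classical duality argument, cf.\ \cite{FS71}.
A similar term occurs in the tree estimate of \cite{ZK21}.
From that article we also take the strategy of extrapolating from a localized estimate for $L^{2}$ functions.
\end{enumerate}

The simplification relative to \cite{FK26a,FK26b} comes from the following changes.
\begin{enumerate}
\item In those articles, the blocks are determined by the coefficients of $e(Q)f$, so the representative phase is only known to give small coefficients \emph{within} a block.
Handling all such blocks requires a stopping time that is restarted indefinitely, an upcrossing estimate for its generations, shifted grids, and the assignment of a stopping cube to each block; see \cite[Proposition 1 and Lemmas 1--3]{FK26b} and \cite[Section 1.2.1]{FK26a}.
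We determine the blocks by the distance from $Q$ to the selected phases, much as tiles are assigned to tree tops in \cite{LT00}.
The triangle inequality then shows that the representative phase gives small coefficients at \emph{all larger scales} as well, see \eqref{eq:key}.
Hence one Calder\'on--Zygmund decomposition in one grid is enough.
\item The bound for the total measure of the selected cubes is a telescoping sum.
No separation or almost orthogonality between the selected phases is required.
\item A single $L^{q}$ norm replaces the BMO bounds, the John--Nirenberg inequality, and the exceptional sets.
\item We test against H\"older functions and truncate along dyadic cubes.
In this way, the kernel is itself a test function, and no stopping cube is cut by a truncation.
Translation invariance plays no role.
\end{enumerate}
We do not recover the variational and discrete estimates of \cite{FK26a}, nor the explicit dependence on $p$ and $d$ obtained in \cite{FK26a,FK26b}.

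Apart from the Hardy--Littlewood maximal theorem, the Lebesgue differentiation theorem, and the Marcinkiewicz interpolation theorem, we quote two results, both of which are also used in \cite{ZK21}.
They are the $L^{q}$ bound \eqref{eq:cotlar} for maximal truncations without modulation and the van der Corput estimate \eqref{eq:SW}.

\section{Discretization}
\label{sec:discretization}

\subsection{General notation}
Condition \eqref{eq:reg} persists when $\tau$ is decreased, so we assume $\tau\leq1$.
Implicit constants, and constants named $C$, may depend on $n,d,\tau$, the constants in the hypotheses on $K$, and the exponents $p,q$.
Cubes are half-open and parallel to the axes.
A cube $J$ has side length $\ell(J)$, and $aJ$ is its dilate by the factor $a$ about its center.
We write $\avg{h}_{J}:=\abs{J}^{-1}\int_{J}h$ and $Mh(x):=\sup_{J\ni x}\avg{\abs{h}}_{J}$.

\subsection{Shells}
Let $\calD_{s}$ be the set of dyadic cubes of side length $2^{s}$, and let $\calD:=\bigcup_{s\in\Z}\calD_{s}$.
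For $J\in\calD_{s}$, we write $s(J):=s$, denote the dyadic parent by $\hat J$, and put
\[
J^{*}:=3\hat J.
\]
If $J\subseteq I$ are dyadic, then $3J\subseteq3I$ and $J^{*}\subseteq I^{*}$.

Let $U_{s}(x):=3I$, where $x\in I\in\calD_{s}$.
This is the union of all $J\in\calD_{s}$ with $x\in3J$.
Therefore,
\begin{equation}
\label{eq:shell}
U_{s+1}(x)\setminus U_{s}(x)=\bigcup\{W\in\calD_{s}: x\in W^{*}\setminus3W\},
\end{equation}
a union of fewer than $6^{n}$ cubes.
By an \emph{interval of scales} we mean a finite, possibly empty, set $\sigma$ of consecutive integers.
Define
\[
T_{s}h(x):=\int_{U_{s+1}(x)\setminus U_{s}(x)}K(x,y)h(y)\dif y,
\qquad
T_{\sigma}h:=\sum_{s\in\sigma}T_{s}h.
\]
For $\sigma=\{a,\dotsc,b\}$, the domain of integration in $T_{\sigma}h(x)$ is $U_{b+1}(x)\setminus U_{a}(x)$.

If $2^{a}\leq r<2^{a+1}$, then both $B(x,r)$ and $U_{a}(x)$ contain $B(x,2^{a})$ and are contained in $B(x,2^{a+1}\sqrt n)$.
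By \eqref{eq:size}, the integral of $\abs{K(x,\cdot)h}$ over their symmetric difference is $O(Mh(x))$.
Using this at both ends of a truncation, we get
\begin{equation}
\label{eq:discretize}
Tf\leq\sup_{Q\in\calQ}\sup_{\sigma}\abs{T_{\sigma}(e(Q)f)}+CMf.
\end{equation}

\subsection{Local coefficients}
For a function $\psi$ on a cube $J$, let
\[
\norm{\psi}_{C^{\tau}(J)}:=\sup_{J}\abs{\psi}
+\ell(J)^{\tau}\sup_{\substack{y,y'\in J\\ y\neq y'}}\frac{\abs{\psi(y)-\psi(y')}}{\abs{y-y'}^{\tau}}.
\]
This norm is submultiplicative, and it does not increase when $J$ is replaced by a subcube.
The \emph{local coefficients} of a locally integrable function $h$ are the seminorms
\[
[h]_{J}:=\sup_{\norm{\psi}_{C^{\tau}(J)}\leq1}\abs{\avg{h\psi}_{J}},
\qquad
[h]_{x,s}:=\max\{[h]_{J}: J\in\calD_{s},\ x\in J^{*}\}.
\]
They satisfy
\begin{equation}
\label{eq:coeff}
\abs{\avg{h}_{J}}\leq[h]_{J}\leq\avg{\abs{h}}_{J},
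\qquad
[\psi h]_{J}\leq\norm{\psi}_{C^{\tau}(J)}[h]_{J}.
\end{equation}

If $x\notin3J$, then $\dist(x,J)\geq\ell(J)$, and for $y,y'\in J$ we have
\begin{equation}
\label{eq:K-on-J}
\abs{K(x,y)}\lesssim\frac1{\dist(x,J)^{n}},
\qquad
\abs{K(x,y)-K(x,y')}\lesssim\frac{\abs{y-y'}^{\tau}}{\dist(x,J)^{n+\tau}}.
\end{equation}
The second bound comes from \eqref{eq:reg} if $\abs{y-y'}<\frac12\dist(x,J)$, and from the first bound otherwise.
In particular, $\norm{K(x,\cdot)}_{C^{\tau}(J)}\lesssim\abs{J}^{-1}$.
Together with \eqref{eq:shell} and $\abs{J^{*}}=6^{n}\abs{J}$, this gives
\begin{equation}
\label{eq:one-scale}
\abs{T_{s}h(x)}\lesssim[h]_{x,s}\leq6^{n}Mh(x).
\end{equation}

\subsection{Phases}
We measure the oscillation of $P\in\calQ$ near $x$ at scale $s$ by the seminorm
\[
\norm{P}_{x,s}:=\sum_{1\leq\abs{\alpha}\leq d}2^{s\abs{\alpha}}\abs{\partial^{\alpha}P(x)}.
\]
Clearly,
\begin{equation}
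\label{eq:growth}
\norm{P}_{x,s}\leq2^{s-t}\norm{P}_{x,t}\qquad\text{for }s\leq t.
\end{equation}
Let $J\in\calD_{s}$ and $x\in J^{*}$.
Taylor's formula gives $\abs{P-P(x)}+2^{s}\abs{\nabla P}\lesssim\norm{P}_{x,s}$ on $J$, so that $\norm{e(P)-e(P(x))}_{C^{\tau}(J)}\lesssim\norm{P}_{x,s}$.
By \eqref{eq:one-scale} and \eqref{eq:coeff}, it follows that
\begin{equation}
\label{eq:freeze}
\abs{T_{s}(e(P)h)(x)-e(P(x))T_{s}h(x)}\lesssim\norm{P}_{x,s}[h]_{x,s}.
\end{equation}
For phases with large oscillation, we have instead
\begin{equation}
\label{eq:vdC}
[e(P)]_{x,s}\lesssim\norm{P}_{x,s}^{-\epsilon},
\qquad
\epsilon:=\frac{\tau}{d(n+\tau)}.
\end{equation}
This is a form of van der Corput's lemma, see Appendix~\ref{sec:vdC}.

\section{Phase selection algorithm}
\label{sec:selection}

\begin{lemma}
\label{lem:selection}
Let $f\in L^{2}(\R^{n})$ and $\delta>0$.
There is an at most countable family of pairs $(I_{j},P_{j})\in\calD\times\calQ$, with counting function $N:=\sum_{j}\one_{I_{j}^{*}}$, such that
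\begin{equation}
\label{eq:packing}
\sum_{j}\abs{I_{j}}\leq4\delta^{-2}\norm{f}_{2}^{2}
\end{equation}
and the following holds for all $x\in\R^{n}$, $s\in\Z$, and $Q\in\calQ$.
If $[e(Q)f]_{x,s}>\delta$, then there is an index $j$ with
\begin{equation}
\label{eq:capture}
x\in I_{j}^{*},\qquad s\leq s(I_{j}),\qquad\norm{Q-P_{j}}_{x,s}\leq C_{0}N(x)^{1/\epsilon}.
\end{equation}
Here $C_{0}$ depends only on $n,d,\tau$.
\end{lemma}

\begin{proof}
Put $\eta:=\delta/2$, and choose $s_{0}$ with $2^{-ns_{0}/2}\norm{f}_{2}\leq\eta$.
By \eqref{eq:coeff} and the Cauchy--Schwarz inequality, $[e(Q)f]_{x,s}>\delta$ is only possible for $s\leq s_{0}$.

We start with the remainder $u:=f$ and visit the scales $s=s_{0},s_{0}-1,\dotsc$ in this order.
At scale $s$, we repeat the following step for as long as there exist $I\in\calD_{s}$ and $P\in\calQ$ with $[e(P)u]_{I}>\eta$.
Choose $\psi$ such that $\norm{\psi}_{C^{\tau}(I)}\leq1$ and $\operatorname{Re}\int_{I}u\,e(P)\psi>\eta\abs{I}$, record $(I,P,\psi)$ as the next triple $(I_{j},P_{j},\psi_{j})$, and replace $u$ by
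\[
u-\eta\one_{I}e(-P)\overline{\psi}.
\]
This step decreases $\norm{u}_{2}^{2}$ by
\[
2\eta\operatorname{Re}\int_{I}u\,e(P)\psi-\eta^{2}\int_{I}\abs{\psi}^{2}\geq\eta^{2}\abs{I}.
\]
Hence each scale is finished after finitely many steps, and \eqref{eq:packing} holds.

Suppose now that $[e(Q)f]_{J}>\delta$, where $J\in\calD_{s}$ and $x\in J^{*}$.
At the moment when scale $s$ is finished, we have $[e(Q)u]_{J}\leq\eta$ and
\[
f=u+\eta\sum_{j:\,s(I_{j})\geq s}\one_{I_{j}}e(-P_{j})\overline{\psi_{j}}.
\]
Each cube in this finite sum either contains $J$ or is disjoint from $J$.
By \eqref{eq:coeff},
\[
2\eta<[e(Q)f]_{J}\leq\eta+\eta\sum_{j:\,I_{j}\supseteq J}[e(Q-P_{j})]_{J}.
\]
Thus the last sum exceeds $1$.
Its indices satisfy $x\in J^{*}\subseteq I_{j}^{*}$, so there are at most $N(x)$ of them, and one of them has $[e(Q-P_{j})]_{J}>1/N(x)$.
For this index, \eqref{eq:vdC} yields \eqref{eq:capture}.
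\end{proof}

\section{Estimates for a single phase}
\label{sec:single}

No modulations appear in this section.
Its result will be applied to the functions $h=e(P_{j})f$.

\subsection{Cotlar's inequality}
Under our hypotheses on $K$, the maximal truncation
\[
T_{*}h(x):=\sup_{0<r<R<\infty}\abs[\Big]{\int_{r<\abs{x-y}<R}K(x,y)h(y)\dif y}
\]
satisfies
\begin{equation}
\label{eq:cotlar}
\norm{T_{*}h}_{q}\lesssim\norm{h}_{q},\qquad1<q<\infty.
\end{equation}
Indeed, a weak limit of the truncations is an $L^{2}$ bounded operator with kernel $K$, and \eqref{eq:cotlar} is the usual consequence of Cotlar's inequality for that operator \cite[Section I.7]{Ste93}.
The comparison of balls and cubes that gave \eqref{eq:discretize} also gives $\sup_{\sigma}\abs{T_{\sigma}h}\leq T_{*}h+CMh$.
Hence
\begin{equation}
\label{eq:cotlar-dyadic}
\norm[\big]{\sup_{\sigma}\abs{T_{\sigma}h}}_{q}\lesssim\norm{h}_{q},\qquad1<q<\infty.
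\end{equation}

\subsection{Functions with small coefficients}

\begin{lemma}
\label{lem:single}
Let $1<q<\infty$, $h\in L^{2}(\R^{n})$, $\delta>0$, and $I\in\calD$.
There is a function $V\geq0$ with $\norm{V}_{q}^{q}\lesssim\abs{I}$ such that
\[
\abs{T_{\sigma}h(x)}\leq\delta V(x)
\]
for every point $x$ and every non-empty interval of scales $\sigma$ that satisfy
\begin{equation}
\label{eq:admissible}
x\in I^{*},\qquad\max\sigma\leq s(I),\qquad[h]_{x,t}\leq\delta\ \text{ for all }t\geq\min\sigma.
\end{equation}
\end{lemma}

\begin{proof}
Call a dyadic cube \emph{bad} if it has a dyadic child $J'$ with $[h]_{J'}>\delta$.
Since $[h]_{J'}\leq\abs{J'}^{-1/2}\norm{h}_{2}$, every bad cube lies in a maximal one.
Let $\calJ$ be the collection of maximal bad cubes.
For $J\in\calJ$, the parent $\hat J$ is not bad, so
\begin{equation}
\label{eq:stopping}
[h]_{J}\leq\delta.
\end{equation}
Let $g:=\avg{h}_{J}$ on each $J\in\calJ$, and $g:=h$ outside $\bigcup\calJ$.
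A dyadic cube $J'$ that is not contained in $\bigcup\calJ$ has a parent that is not bad, so $\abs{\avg{h}_{J'}}\leq\delta$.
By \eqref{eq:stopping} and the Lebesgue differentiation theorem, $\abs{g}\leq\delta$ almost everywhere.

Let $x$ and $\sigma$ satisfy \eqref{eq:admissible}, and let $A$ be the domain of integration in $T_{\sigma}h(x)$.
Then $A\subseteq U_{s(I)+1}(x)\subseteq5\hat I$.
By \eqref{eq:shell}, $A$ is a union of dyadic cubes $W$ with $s(W)\in\sigma$ and $x\in W^{*}\setminus3W$.
A dyadic cube $J$ that strictly contains such a $W$ is not bad.
Indeed, every child $J'$ of $J$ satisfies $s(J')\geq\min\sigma$ and $x\in3\hat W\subseteq3J=(J')^{*}$, so that $[h]_{J'}\leq\delta$ by \eqref{eq:admissible}.

It follows that each $J\in\calJ$ that meets $A$ is contained in one of the cubes $W$.
In particular, $J\subseteq A$ and $x\notin3J$.
Therefore,
\begin{align*}
T_{\sigma}h(x)-T_{\sigma}(\one_{5\hat I}\,g)(x)
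&=\sum_{J\in\calJ:\,J\subseteq A}\int_{J}K(x,y)\bigl(h(y)-\avg{h}_{J}\bigr)\dif y\\
&=\sum_{J\in\calJ:\,J\subseteq A}\int_{J}\bigl(K(x,y)-\avg{K(x,\cdot)}_{J}\bigr)h(y)\dif y.
\end{align*}
By \eqref{eq:K-on-J}, the $C^{\tau}(J)$ norm of $K(x,\cdot)-\avg{K(x,\cdot)}_{J}$ is $O(\ell(J)^{\tau}\dist(x,J)^{-n-\tau})$.
In view of \eqref{eq:stopping} and $\dist(x,J)\geq\ell(J)$, the term indexed by $J$ is $O(\delta w_{J}(x))$, where
\[
w_{J}(x):=\bigl(1+\dist(x,J)/\ell(J)\bigr)^{-n-\tau}.
\]
So the pointwise bound in the lemma holds with
\[
V:=\delta^{-1}\sup_{\sigma}\abs{T_{\sigma}(\one_{5\hat I}\,g)}+C\sum_{J\in\calJ:\,J\subseteq5\hat I}w_{J}.
\]

The first summand has $L^{q}$ norm $O(\abs{I}^{1/q})$ by \eqref{eq:cotlar-dyadic}.
For the second one, let $0\leq v\in L^{q'}(\R^{n})$.
Since $w_{J}\lesssim\sum_{m\geq0}2^{-m(n+\tau)}\one_{2^{m}J}$, we have $\int w_{J}v\lesssim\abs{J}\inf_{J}Mv$.
The cubes in $\calJ$ are disjoint, so
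\[
\int v\sum_{J\in\calJ:\,J\subseteq5\hat I}w_{J}
\lesssim\int_{5\hat I}Mv
\lesssim\abs{I}^{1/q}\norm{v}_{q'}.
\]
By duality, the second summand also has $L^{q}$ norm $O(\abs{I}^{1/q})$.
\end{proof}

\section{Proof of Theorem~\ref{thm:loc}}
\label{sec:proof}

Multiplying $f$ by a constant, we may assume $\lambda=6^{-n}$.
For each $k\geq1$, let the pairs $(I_{k,j},P_{k,j})$ and the counting function $N_{k}$ be given by Lemma~\ref{lem:selection} with $\delta=2^{-k}$.
Let $V_{k,j}$ be given by Lemma~\ref{lem:single} with $h=e(P_{k,j})f$, $\delta=2^{1-k}$, and $I=I_{k,j}$.
Put
\[
G_{k}:=\Bigl(N_{k}+\sum_{j}V_{k,j}^{q}\Bigr)^{1/q},
\qquad\text{so that}\qquad
\norm{G_{k}}_{q}^{q}\lesssim\sum_{j}\abs{I_{k,j}}\lesssim2^{2k}\norm{f}_{2}^{2}.
\]
We will show that, for every $Q\in\calQ$ and every interval of scales $\sigma$,
\begin{equation}
\label{eq:pointwise}
\abs{T_{\sigma}(e(Q)f)(x)}\lesssim\sum_{k\geq1}2^{-k}G_{k}(x)
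\qquad\text{if }Mf(x)\leq6^{-n}.
\end{equation}
The right-hand side does not depend on $Q$ or $\sigma$, and, since $q>2$, its $L^{q}$ norm is
\[
\lesssim\sum_{k\geq1}2^{-k(1-2/q)}\norm{f}_{2}^{2/q}\lesssim\norm{f}_{2}^{2/q}.
\]
Moreover, $\int_{\{Mf\leq1\}}(Mf)^{q}\leq\norm{Mf}_{2}^{2}\lesssim\norm{f}_{2}^{2}$.
Thus \eqref{eq:loc} follows from \eqref{eq:pointwise} and \eqref{eq:discretize}.

\begin{proof}[Proof of \eqref{eq:pointwise}]
Fix $x$, $Q$, and $\sigma$.
We may assume that all $N_{k}(x)$ are finite, since otherwise the right-hand side is infinite.
Let $S_{0}:=\emptyset$.
For $k\geq1$, put $\Delta_{k}:=C_{0}N_{k}(x)^{1/\epsilon}+1$, and let $S_{k}$ be the set of all $s\in\Z$ for which there is an index $j$ with
\begin{equation}
\label{eq:Sk}
x\in I_{k,j}^{*},\qquad s\leq s(I_{k,j}),\qquad\norm{Q-P_{k,j}}_{x,s}\leq\Delta_{k}.
\end{equation}
By \eqref{eq:growth}, each $S_{k}$ is a down subset of $\Z$: with any scale, it contains all smaller ones.

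The main observation is that, for all $k\geq0$, $s\in\Z$, and $P\in\calQ$,
\begin{equation}
\label{eq:key}
s\notin S_{k}\ \text{ and }\ \norm{Q-P}_{x,s}\leq1
\quad\implies\quad
[e(P)f]_{x,t}\leq2^{-k}\ \text{ for all }t\geq s.
\end{equation}
For $k=0$, this follows from \eqref{eq:one-scale} and $Mf(x)\leq6^{-n}$.
Let $k\geq1$, and suppose that $[e(P)f]_{x,t}>2^{-k}$ for some $t\geq s$.
Lemma~\ref{lem:selection} provides an index $j$ with $x\in I_{k,j}^{*}$, $t\leq s(I_{k,j})$, and $\norm{P-P_{k,j}}_{x,t}\leq\Delta_{k}-1$.
Then
\[
\norm{Q-P_{k,j}}_{x,s}\leq\norm{Q-P}_{x,s}+\norm{P-P_{k,j}}_{x,t}\leq\Delta_{k},
\]
so $s\in S_{k}$, a contradiction.
This proves \eqref{eq:key}.

Taking $P=Q$ in \eqref{eq:key} and using \eqref{eq:one-scale}, we get
\begin{equation}
\label{eq:small-term}
\abs{T_{s}(e(Q)f)(x)}\lesssim2^{-k}\qquad\text{for }s\notin S_{k}.
\end{equation}
In particular, a scale that belongs to none of the sets $S_{k}$ contributes nothing to $T_{\sigma}(e(Q)f)(x)$.
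The remaining scales in $\sigma$ are partitioned into the blocks
\[
\sigma_{k}:=(\sigma\cap S_{k})\setminus(S_{0}\cup\dotsb\cup S_{k-1}),\qquad k\geq1.
\]
These are intervals of scales, because the sets $S_{k}$ are down subsets.
It suffices to show
\begin{equation}
\label{eq:block}
\abs{T_{\sigma_{k}}(e(Q)f)(x)}\lesssim2^{-k}G_{k}(x)
\end{equation}
for each non-empty block $\sigma_{k}$.

Let $b:=\max\sigma_{k}$, choose $j$ such that \eqref{eq:Sk} holds with $s=b$, and write $P:=P_{k,j}$.
Since $x\in I_{k,j}^{*}$, we have $G_{k}(x)\geq N_{k}(x)^{1/q}\geq1$.
Let
\[
\sigma':=\{s\in\sigma_{k}:\norm{Q-P}_{x,s}\leq1\}.
\]
By \eqref{eq:growth}, this is an interval of scales, and $\sum_{s\in\sigma'}\norm{Q-P}_{x,s}\leq2$.

Every $s\in\sigma_{k}\setminus\sigma'$ satisfies $1<\norm{Q-P}_{x,s}\leq2^{s-b}\Delta_{k}$.
Hence the number of such scales is at most
\[
1+\log_{2}\Delta_{k}\lesssim N_{k}(x)^{1/q}\leq G_{k}(x).
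\]
None of them lies in $S_{k-1}$, so each contributes $O(2^{-k})$ by \eqref{eq:small-term}.
Their total contribution is therefore $O(2^{-k}G_{k}(x))$.

It remains to treat $\sigma'$, which we may assume to be non-empty.
Since $\min\sigma'\notin S_{k-1}$, the implication \eqref{eq:key} gives
\[
[e(P)f]_{x,t}\leq2^{1-k}\qquad\text{for all }t\geq\min\sigma'.
\]
Also, $x\in I_{k,j}^{*}$ and $\max\sigma'\leq b\leq s(I_{k,j})$.
Thus $x$ and $\sigma'$ satisfy \eqref{eq:admissible} for the data that define $V_{k,j}$.
Applying \eqref{eq:freeze} with the phase $Q-P$ and the function $e(P)f$, and then Lemma~\ref{lem:single}, we obtain
\begin{align*}
\abs{T_{\sigma'}(e(Q)f)(x)}
&\leq\abs{T_{\sigma'}(e(P)f)(x)}+C2^{-k}\sum_{s\in\sigma'}\norm{Q-P}_{x,s}\\
&\lesssim2^{-k}(V_{k,j}(x)+1)
\lesssim2^{-k}G_{k}(x).
\end{align*}
This proves \eqref{eq:block}, and with it \eqref{eq:pointwise} and Theorem~\ref{thm:loc}.
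\end{proof}

\appendix
\section{Van der Corput's estimate with H\"older amplitudes}
\label{sec:vdC}

We use the case of constant amplitude in \cite[Proposition 2.1]{SW01}.
It states that, if the coefficients $c_{\alpha}$ are real and $\Omega$ is a convex subset of the unit ball of $\R^{n}$, then
\begin{equation}
\label{eq:SW}
\abs[\Big]{\int_{\Omega}e\Bigl(\sum_{\abs{\alpha}\leq d}c_{\alpha}y^{\alpha}\Bigr)\dif y}
\lesssim_{n,d}\Bigl(\sum_{1\leq\abs{\alpha}\leq d}\abs{c_{\alpha}}\Bigr)^{-1/d}.
\end{equation}
By a fixed dilation, the same holds for convex subsets of $[-4,4]^{n}$.

\begin{proof}[Proof of \eqref{eq:vdC}]
Let $\Lambda:=\norm{P}_{x,s}$.
Since $[e(P)]_{x,s}\leq1$, we may assume $\Lambda\geq1$.
Let $J\in\calD_{s}$ with $x\in J^{*}$, and let $\norm{\psi}_{C^{\tau}(J)}\leq1$.
After the substitution $y\mapsto x+2^{s}y$, the cube $J$ becomes a unit cube in $[-4,4]^{n}$, and the sum of the absolute values of the non-constant coefficients of $P$ is comparable to $\Lambda$.
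Divide $J$ into $m^{n}$ congruent cubes, and replace $\psi$ on each of them by its value at the center.
Applying \eqref{eq:SW} on each small cube, we get
\[
\abs[\Big]{\int_{J}e(P)\psi}\lesssim m^{-\tau}+m^{n}\Lambda^{-1/d}.
\]
For $m=\lceil\Lambda^{1/(d(n+\tau))}\rceil$, both terms are $O(\Lambda^{-\epsilon})$.
\end{proof}

\section{Extrapolation}
\label{sec:extrapolation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $1<p<\infty$, and fix $q>\max(p,p')\geq2$.
Suppose first that $\abs{f}\leq\one_{F}$, where $\abs{F}<\infty$ and $f$ does not vanish almost everywhere.
Then $0<Mf\leq1$, so the sets
\[
E_{m}:=\{2^{-m-1}<Mf\leq2^{-m}\},\qquad m\geq0,
\]
cover $\R^{n}$.
The weak type $(1,1)$ bound for $M$ gives $\abs{E_{m}}\lesssim2^{m}\abs{F}$.
By H\"older's inequality and Theorem~\ref{thm:loc},
\[
\norm{Tf}_{L^{p}(E_{m})}
\lesssim(2^{m}\abs{F})^{1/p-1/q}\,(2^{-m(q-2)}\abs{F})^{1/q}
=2^{-m(1/p'-1/q)}\abs{F}^{1/p}.
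\]
Summing over $m$, we obtain the restricted type estimate
\begin{equation}
\label{eq:restricted}
\norm{Tf}_{p}\lesssim\abs{F}^{1/p}\qquad\text{for }\abs{f}\leq\one_{F},\quad1<p<\infty.
\end{equation}

The rest is standard interpolation.
Let $f\in L^{p}(\R^{n})$ and $F_{i}:=\{2^{i-1}<\abs{f}\leq2^{i}\}$ for $i\in\Z$, so that $\abs{F_{i}}\lesssim2^{-ip}\norm{f}_{p}^{p}$.
Dominated convergence in \eqref{eq:T} gives $Tf\leq\sum_{i}T(\one_{F_{i}}f)$.
Fix $1<p_{0}<p<p_{1}<\infty$.
By \eqref{eq:restricted},
\begin{align*}
\norm[\Big]{\sum_{i>0}T(\one_{F_{i}}f)}_{p_{0}}
&\lesssim\sum_{i>0}2^{i(1-p/p_{0})}\norm{f}_{p}^{p/p_{0}}\lesssim\norm{f}_{p}^{p/p_{0}},\\
\norm[\Big]{\sum_{i\leq0}T(\one_{F_{i}}f)}_{p_{1}}
&\lesssim\sum_{i\leq0}2^{i(1-p/p_{1})}\norm{f}_{p}^{p/p_{1}}\lesssim\norm{f}_{p}^{p/p_{1}}.
\end{align*}
Chebyshev's inequality now yields $\abs{\{Tf>1\}}\lesssim\norm{f}_{p}^{p}$.
By homogeneity, the sublinear operator $T$ has weak type $(p,p)$ for every $1<p<\infty$, and the Marcinkiewicz interpolation theorem completes the proof.
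\end{proof}

\end{document}
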